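\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper, top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsrefs}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Main Theorem}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Hp}{\mathbf{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title[Fixed point sets in $7$-located complexes]{Fixed point sets in $7$-located locally $5$-large complexes are contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We prove that if a group acts with bounded orbits on a simply connected $7$-located locally $5$-large simplicial complex that is finite-dimensional or locally finite, then its fixed point set is nonempty and contractible.
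\end{abstract}

\maketitle

\section{Introduction}
We call a simplicial complex \emph{flag} if all finite cliques of its $1$-skeleton span simplices. A flag complex is \emph{$k$-large} if its induced cycles of length at least $4$ have length at least $k$, and \emph{locally $k$-large} if this holds in all vertex links. Simply connected locally $6$-large complexes, known as \emph{systolic} \cite{JS,H}, share many features with $\mathrm{CAT}(0)$ spaces. One of them is the fixed point theorem. Following a partial result of Przytycki \cite{P}, Chepoi and Osajda proved that a finite group acting on a locally finite systolic, or even weakly systolic, complex has nonempty and contractible fixed point set \cite{CO}.

Osajda's condition of $m$-location \cite{O2}, recalled in Section~\ref{sec:location}, leads to a larger class. The $7$-located locally $5$-large complexes include the weakly systolic ones \cite{HL}, many triangulated $3$-manifolds \cite{O2}, and a regular triangulation of the hyperbolic space $\Hp^4$ \cite{GP}. Hoda and Laz\u ar established for them a quadratic isoperimetric inequality \cite{HL}, Goldman and Przytycki proved that they are aspherical \cite{GP}, and Oyakawa showed that groups acting geometrically on their universal covers are biautomatic \cite{Oy}. These results do not provide fixed points, since a finite group can act without fixed points on a finite contractible complex.

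We prove the following equivariant form of the theorem of Goldman and Przytycki.

\begin{thm*}
Let a group $H$ act by simplicial automorphisms on a simply connected $7$-located locally $5$-large simplicial complex $X$.
\begin{enumerate}[(i)]
\item If all the balls of $X$ are finite-dimensional and $H$ has a bounded orbit, then the fixed point set $X^H$ is nonempty and contractible.
\item If $H$ is finite and $X$ is of arbitrary dimension, then $X^H$ is empty or contractible.
\end{enumerate}
\end{thm*}

The main result of \cite{GP} is the case of trivial $H$ in (ii). Part (i) applies whenever $X$ is finite-dimensional or locally finite. It extends \cite[Thms~C and~E]{CO}, and it has the following immediate consequence.

\begin{cor*}
Let $X$ be as in (i), and let a group $G$ act on $X$ with finite simplex stabilisers. Then the barycentric subdivision of $X$ is a model for the classifying space for proper actions $\underline{E}G$. If the action is cocompact, then $G$ has finitely many conjugacy classes of finite subgroups.
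\end{cor*}

None of the hypotheses in (i) can be omitted, and $7$ cannot be replaced by $6$, see Example~\ref{ex:sharp}. We leave open whether a \emph{finite} group must fix a point when $X$ has an infinite-dimensional ball.

The proof in \cite{CO} rests on the dismantlability of balls, which fails already for the triangulation of $\Hp^4$ (Example~\ref{ex:stiff}). Our main step is to show that a lexicographic order on the vertices, similar to the one in \cite{CO}, has a weaker property (Lemma~\ref{lem:order}). This property suffices to dismantle the intersection graph of the maximal simplices. The relation between dismantling a graph and dismantling this intersection graph goes back to Bandelt and Prisner \cite{BP}. We use the description of downward links from \cite{GP}, and in the last step we apply the theorem of Chepoi and Osajda to a finite complex of diameter $\leq 2$.

\section{Location}
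\label{sec:location}
Simplices are finite, and we identify simplices and induced subcomplexes with their vertex sets. We write $a\sim b$ if the vertices $a,b$ are \emph{neighbours}, i.e.\ span an edge, and $a\simeq b$ if $a\sim b$ or $a=b$. For a set of vertices $A$, we write $y\simeq A$ if $y\simeq a$ for all $a\in A$. Distances $d$ are measured in the $1$-skeleton, and the distance between two sets is the least distance between their vertices.

\begin{defn}
For $k\geq 4$, a \emph{wheel} $(v_0,v_1\cdots v_k)$ consists of an induced cycle $v_1\cdots v_k$, its \emph{boundary}, and a common neighbour $v_0$ of $v_1,\ldots,v_k$, its \emph{centre}. Wheels $(v_0,v_1\cdots v_k)$ and $(w_0,w_1\cdots w_\ell)$ form a \emph{dwheel} if $v_k=w_0$, $w_\ell=v_0$, $v_{k-1}=w_{\ell-1}$, and $v_1\simeq w_1$. Its \emph{boundary length} is $k+\ell-4$ if $v_1=w_1$, and $k+\ell-3$ otherwise. A flag complex is \emph{$m$-located} if the vertices of each dwheel of boundary length $\leq m$ have a common neighbour.
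\end{defn}

\begin{example}
\label{ex:sharp}
In the boundary of the $4$-dimensional cross-polytope, each dwheel uses only three of the four antipodal pairs of vertices. Thus this $3$-sphere is $7$-located. The $2$-sphere obtained by coning off the faces of the dodecahedron is locally $5$-large, and it is $6$-located since it has no neighbouring vertices of valence $5$. In both cases the antipodal map has no fixed point. Finally, the flag complex on an infinite complete graph has no wheels, and its automorphism group has a bounded orbit but no fixed point.
\end{example}

\textbf{From now on, $X$ is a simply connected $7$-located locally $5$-large simplicial complex.}

\subsection{Short cycles}
A \emph{disc diagram} for an embedded cycle $\gamma$ in $X$ is a simplicial map $D\to X$ from a triangulated disc that collapses no edge and maps $\partial D$ isomorphically onto $\gamma$. Disc diagrams exist by Van Kampen's lemma.

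\begin{lemma}[{\cite[Thm~B]{HL}, see also \cite[Lem~2.5]{GP}}]
\label{lem:HL}
Let $D\to X$ be a disc diagram for $\gamma$ with the least number of triangles. Then the interior vertices of $D$ have valence $\geq 5$, and the valences of neighbouring interior vertices add up to $\geq 12$.
\end{lemma}

For cycles of length $4$ and $5$, the following is \cite[Lem~3.1 and~3.5]{Oy}.

\begin{lemma}
\label{lem:cycles}
$X$ is $5$-large, and each induced cycle in $X$ of length $5,6,$ or $7$ is the boundary of a wheel.
\end{lemma}

\begin{proof}
Let $\gamma$ be an induced cycle of length $4\leq \ell\leq 7$, and let $D$ be as in Lemma~\ref{lem:HL}. It suffices to show that $D$ is a cone over $\partial D$. Since $\gamma$ is induced, each edge of $D$ with both endpoints in $\partial D$ lies in $\partial D$. Thus, if $D$ is not a cone, then some vertex of $\partial D$ has two interior neighbours $w_1\sim w_2$.

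For an interior vertex $w$, let $b(w)$ and $e(w)$ be the numbers of vertices and edges of $\partial D$ in the link of $w$, and let $a(w)=b(w)-e(w)$. Since the link of $w$ is not $\partial D$, we have $a(w)\geq 1$ whenever $b(w)\geq 1$. We have $\sum e(w)=\ell$ and $\sum_{v\in \partial D}(4-\deg v)=2\ell-\sum b(w)$. Hence the Gauss--Bonnet formula $\sum(6-\deg w)+\sum_{v\in\partial D}(4-\deg v)=6$ gives
$$\sum_{w \text{ interior}}\big(\deg w-6+a(w)\big)=\ell-6\leq 1.$$
The only negative terms equal $-1$, and they come from the vertices $w$ of valence $5$ with $b(w)=0$. We transfer to each such $w$ the amount $\frac15$ from each of its five neighbours, which have valence $\geq 7$. A vertex of valence $k\geq 7$ has at most $\frac k2$ interior neighbours of valence $5$, and so it loses at most $\frac k{10}<k-6$. After the transfer all the terms are nonnegative. Moreover, the term of $w_i$ is $\geq 1$ if $\deg w_i=6$, and $>1$ if $\deg w_i\geq 7$. Since $\deg w_1+\deg w_2\geq 12$, the sum is $>1$, which is a contradiction.
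\end{proof}

\begin{remark}
\label{rem:square}
We will be constantly using $5$-largeness in the following forms.
\begin{enumerate}[(a)]
\item If $a\not\simeq b$, $p\simeq\{a,b\}$, and $q\simeq\{a,b\}$, then $p\simeq q$.
\item If $c_1\cdots c_5$ is an induced cycle and $y\simeq\{c_1,c_3,c_4\}$, then $(y,c_1\cdots c_5)$ is a wheel.
\end{enumerate}
\end{remark}

The next lemma is a relative version of \cite[Lem~8.11]{HP}.

\begin{lemma}
\label{lem:two}
Let $K\subseteq L$ be induced subcomplexes of $X$ such that
\begin{enumerate}
\item for any vertices $a,b\in L$ there is $y\in K$ with $y\simeq\{a,b\}$, and
\item each induced $5$-cycle in $K$ is the boundary of a wheel in $K$.
\end{enumerate}
Then for any simplices $\alpha,\beta$ of $L$ there is $y\in K$ with $y\simeq\alpha\cup\beta$.
\end{lemma}

\begin{proof}
We first show that each induced cycle $c_1\cdots c_5$ in $L$ is the boundary of a wheel with centre in $K$. We use induction on the number of $c_i$ outside $K$, starting with (2). Suppose $c_2\notin K$, and let $y\in K$ satisfy $y\simeq\{c_1,c_3\}$. If $y\simeq c_4$ or $y\simeq c_5$, then $y$ is the required centre by Remark~\ref{rem:square}(b). Otherwise $c_1yc_3c_4c_5$ is induced, and the centre in $K$ provided for it by induction works for $c_1\cdots c_5$, again by Remark~\ref{rem:square}(b).

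Now let $A=\alpha\cup\beta$ be a counterexample of least cardinality. By (1), we have $|A|\geq 3$, and so $A$ contains an edge $a_1a_2$. Choose $y_i\in K$ with $y_i\simeq A\setminus\{a_i\}$, so that $y_i\not\simeq a_i$. By $5$-largeness, $y_1a_2a_1y_2$ is an induced path. Let $z\in K$ be a common neighbour of $y_1,y_2$. If $z\simeq a_1$ or $z\simeq a_2$, then both hold. Otherwise, $y_1a_2a_1y_2z$ is an induced $5$-cycle. In either case, there is $y\in K$ with $y\simeq\{y_1,y_2,a_1,a_2\}$. Applying Remark~\ref{rem:square}(a) to $y_1,y_2$, we obtain $y\simeq A$, which is a contradiction.
\end{proof}

\section{Downward links}
\label{sec:links}
Let $x$ be a vertex of $X$. We denote by $B_n$ and $S_n$ the subcomplexes spanned by the vertices at distance $\leq n$ and exactly $n$ from $x$. For $n\geq 1$ and a simplex $\sigma$ of $S_n$, the \emph{downward link} $K(\sigma)$ is spanned by the vertices of $S_{n-1}$ that are neighbours of all the vertices of $\sigma$. Thus $K(ab)=K(a)\cap K(b)$ for an edge $ab$ of $S_n$.

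\begin{prop}[{\cite[Prop~4.7, Cor~4.4(ii), and Prop~4.5]{GP}}]
\label{prop:GP}
Let $\sigma$ be a simplex and $v$ a vertex of $S_n$, where $n\geq 1$.
\begin{enumerate}[(i)]
\item $K(\sigma)$ is nonempty.
\item Any $a\not\simeq b$ in $K(v)$ have a common neighbour $p\in K(v)$ for which there is an edge $a'b'$ with $a'\in K(ap)$ and $b'\in K(bp)$.
\item Each induced $5$-cycle in $K(v)$ is the boundary of a wheel in $K(v)$.
\end{enumerate}
\end{prop}

We will use part (i) without mentioning it. In this section we collect further properties of downward links. They overlap with the analysis in \cite[\S\S3--5]{Oy}. In particular, Lemma~\ref{lem:far}(ii) is essentially \cite[Lem~3.9]{Oy}, and Lemma~\ref{lem:cone}(i) corresponds to Oyakawa's result that downward links are `nebulae'.

\begin{remark}
\label{rem:disjoint}
By $5$-largeness, we have the following.
\begin{enumerate}[(a)]
\item If $a\not\simeq b$ lie in $K(v)$, then $K(a)$ and $K(b)$ are disjoint.
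\item If $uu'$ is an edge of $S_n$, $v\in K(u)\setminus K(u')$, and $w\in K(u')\setminus K(u)$, then $v\not\simeq w$.
\end{enumerate}
\end{remark}

\begin{defn}
Vertices $a,b$ of $S_m$, where $m\geq 1$, are \emph{far} if $d(K(a),K(b))\geq 2$.
\end{defn}

\begin{lemma}
\label{lem:arch}
Let $\pi$ be an induced path of length $k\in\{3,4\}$ with endpoints in $S_m$ and inner vertices outside $B_m$. Suppose that its endpoints are joined by a path of length $\leq 7-k$ with inner vertices in $S_{m-1}$. Then the vertices of $\pi$ have a common neighbour in $S_m$. In particular, this holds if the endpoints of $\pi$ are not far.
\end{lemma}

\begin{proof}
A shortest such path forms with $\pi$ an induced cycle of length $5,6,$ or $7$. The centre given by Lemma~\ref{lem:cycles} has neighbours in $S_{m-1}$ and outside $B_m$, so it lies in $S_m$.
\end{proof}

\begin{lemma}
\label{lem:far}
Let $a\not\simeq b$ lie in $K(v)$, and let $a'\in K(a)$, $b'\in K(b)$.
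\begin{enumerate}[(i)]
\item Either $a'\sim b'$, or $a'$ and $b'$ are far.
\item If $a',b'\in K(p)$ for some vertex $p$, then $a'\sim b'$.
\item If $a'\in K(ap)$ for a common neighbour $p\in K(v)$ of $a,b$, then $a'\simeq K(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in S_n$. If $a'\not\sim b'$, then by Remark~\ref{rem:disjoint}(a) the path $a'avbb'$ is induced. Since $v$ has no neighbour in $S_{n-2}$, part (i) follows from Lemma~\ref{lem:arch}. Part (ii) follows from (i) and Proposition~\ref{prop:GP}(ii) applied to $K(p)$.

We prove (iii) by induction on $n$. We can assume $b'\in K(bp)$, so that $a'\sim b'$ by (ii). Suppose that $c\in K(a)$ satisfies $c\not\simeq a'$. Let $m\in K(a)$ be a common neighbour of $a',c$, and let $z'\in K(cm)$. By (ii) applied to $a',c\in K(a)$, the vertex $z'$ is a neighbour of each vertex of $K(a'm)$.

Since $a\not\sim b'$, Remark~\ref{rem:square}(a) applied to $a',c$ gives $c\not\sim b'$. Thus $c$ and $b'$ are far by (i). If we had $m\sim b'$, then a vertex of $K(a'mb')$ would be a neighbour of $z'$, which is impossible. Thus $m$ and $b'$ are far as well.

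Choose $z\in K(a'm)$ and $w\in K(a'b')$, so that $z\not\simeq w$. Let $q\in K(a')$ be a common neighbour of $z,w$, and let $t\in K(zq)$. By the induction hypothesis applied to $z,w\in K(a')$, we have $t\simeq K(z)$. Since $K(z)$ intersects $K(z')$, the vertices $q$ and $z'$ are not far. By (i) applied to $a',c\in K(a)$, we obtain $q\sim z'$. Then $q$ and $m$ are common neighbours of $a'$ and $z'$, and $a'\not\simeq z'$ by Remark~\ref{rem:disjoint}(a). Hence $q\in K(m)$. Since $q\sim w\in K(b')$, this contradicts the fact that $m$ and $b'$ are far.
\end{proof}

\begin{lemma}
\label{lem:edge}
Let $uu'$ be an edge of $S_n$, and let $v\in K(u)\setminus K(u')$, $w\in K(u')\setminus K(u)$. Then $v$ and $w$ have a common neighbour in $K(uu')$.
\end{lemma}

\begin{proof}
Assume first that $w$ has a neighbour $t\in K(uu')$. If $v\sim t$, then we are done. Otherwise, by Proposition~\ref{prop:GP}(ii), there is a common neighbour $p\in K(u)$ of $v,t$, and an edge $v't'$ with $v'\in K(vp)$, $t'\in K(tp)$. For $s\in K(tw)$, Lemma~\ref{lem:far}(iii) gives $t'\simeq s$. Thus $vv't'sw$ gives a path of length $\leq 4$ with inner vertices in $S_{n-2}$. The path $vuu'w$ is induced by Remark~\ref{rem:disjoint}(b), and so we can apply Lemma~\ref{lem:arch}.

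In general, since $K(u)$ is connected, some $v_0\in K(u)\setminus K(u')$ has a neighbour in $K(uu')$. The previous paragraph, with the roles of $u,u'$ interchanged, applies to $w$ and $v_0$. It shows that $w$ does have a neighbour in $K(uu')$.
\end{proof}

\begin{lemma}
\label{lem:cone}
Let $\sigma$ be a simplex of $S_n$, where $n\geq 1$.
\begin{enumerate}[(i)]
\item For each finite set $A$ of vertices of $K(\sigma)$, there is $y\in K(\sigma)$ with $y\simeq A$.
\item If $B_n$ is finite-dimensional, then $K(\sigma)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $\sigma$. Part (i) is clear if $A$ is a simplex. Otherwise, by Remark~\ref{rem:square}(a), each $y\in K(v)$ with $y\simeq A$ lies in $K(\sigma)$. Thus we can assume $\sigma=v$. Let $A$ be a counterexample of least cardinality. By Proposition~\ref{prop:GP}(ii), it contains three distinct vertices $a_1,a_2,a_3$. Choose $y_i\in K(v)$ with $y_i\simeq A\setminus\{a_i\}$, so that $y_i\not\simeq a_i$. If $y_1\not\simeq y_2$, then Lemma~\ref{lem:two} with $K=L=K(v)$ gives $y\in K(v)$ with $y\simeq\{a_1,y_2\}\cup\{a_2,y_1\}$, and $y\simeq A$ by Remark~\ref{rem:square}(a). Hence, by symmetry, $y_1y_2y_3$ is a triangle, and then $a_1\not\simeq a_2$ by $5$-largeness. Vertices $a_1'\in K(a_1y_2y_3)$ and $a_2'\in K(a_2y_1y_3)$ are neighbours by Lemma~\ref{lem:far}(ii). By Remark~\ref{rem:disjoint}(a), the $4$-cycle $a_1'y_2y_1a_2'$ is induced, which is a contradiction.

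For (ii), let $a_1,\ldots,a_k\in K(v)$ be distinct and pairwise non-neighbouring, with $k\geq 2$. By (i), they have a common neighbour $p\in K(v)$. By Lemma~\ref{lem:far}(ii), any $a_i'\in K(a_ip)$ span a simplex with $k$ vertices. Thus $k$ is bounded, and $K(v)$ is finite by Ramsey's theorem.
\end{proof}

\section{Lexicographic order}
\label{sec:order}
In this section we assume that all the balls of $X$ are finite-dimensional. Our goal is the following.

\begin{prop}
\label{prop:filtration}
There is a sequence of induced subcomplexes $\{x\}=G_0\subset G_1\subset\cdots$ of $X$, which includes all the balls $B_n$, and such that for each $i\geq 1$ and each vertex $u\in G_i\setminus G_{i-1}$
\begin{enumerate}
\item $K(u)\subseteq G_{i-1}$, and
\item for any neighbours $a,b\in G_i$ of $u$ there is $y\in K(u)$ with $y\simeq\{a,b\}$.
\end{enumerate}
\end{prop}

In the proof, we use a variant of the lexicographic breadth-first search \cite{RTL}.

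\begin{defn}
\label{def:order}
We define a linear order $\prec$ on the vertices of $X$, one sphere at a time. The vertices of $B_{n-1}$ precede those of $S_n$. For $u,u'\in S_n$, the sets $K(u),K(u')$ are finite by Lemma~\ref{lem:cone}(ii). If they are distinct, then we declare $u'\prec u$ whenever the least vertex of their symmetric difference lies in $K(u')$. We break ties using the reverse of a fixed well-order.

For $u\neq x$, let $f(u)$ be the least vertex of $K(u)$, and let $L(u)$ be the set of the neighbours of $u$ preceding $u$. Note that $u'\prec u$ in $S_n$ implies $f(u')\preceq f(u)$.
\end{defn}

\begin{lemma}
\label{lem:greatest}
Each nonempty set of vertices of $S_n$ has a greatest element.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $S_n$ has no infinite sequence $u_1\prec u_2\prec\cdots$. By the way we break ties, we can assume that the $K(u_i)$ are distinct. The least vertices of $K(u_i)$ form a nondecreasing sequence in $S_{n-1}$, so they are eventually constant. Then, for large $i$, the second least vertices of $K(u_i)$ exist and are nondecreasing, so they are eventually constant too. Continuing in this way, we obtain an infinite increasing sequence in $S_{n-1}$, which is a contradiction.
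\end{proof}

\begin{lemma}
\label{lem:order}
For each vertex $u\neq x$ and any $u_1,u_2\in L(u)$, there is $y\in K(u)$ with $y\simeq\{u_1,u_2\}$.
\end{lemma}

\begin{proof}
Let $u\in S_n$. We use induction on $n$, where for $n=1$ we take $y=x$. If $u_1,u_2\in K(u)$, then we apply Proposition~\ref{prop:GP}(ii). Suppose $u_1\in K(u)$ and $u_2\in S_n$. If $u_1\in K(u_2)$, then we take $y=u_1$. Otherwise $u_2\prec u$ implies $K(u_2)\not\subseteq K(u)$, and we apply Lemma~\ref{lem:edge}.

Thus we can assume $u_1,u_2\in S_n$. Suppose, for contradiction, that $C_1=K(uu_1)$ and $C_2=K(uu_2)$ are disjoint. In particular, $u_1\not\simeq u_2$. Since $u_i\prec u$, there is a vertex $a_1\in K(u_1)\setminus K(u)$ preceding all of $C_2$, and a vertex $a_2\in K(u_2)\setminus K(u)$ preceding all of $C_1$. By Lemma~\ref{lem:edge}, $a_2$ has a neighbour $t_2\in C_2$. By the same lemma, $t_2$ and $a_1$ have a common neighbour $t_1\in C_1$. By Remark~\ref{rem:disjoint}(b) and $5$-largeness, the paths $a_1t_1t_2a_2$ and $a_1u_1uu_2a_2$ are induced. Applying Lemma~\ref{lem:arch} to the second one, we obtain that
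\begin{equation}
\label{eq:far}
a_1 \text{ and } a_2 \text{ are far.}
\end{equation}

Interchanging the indices if necessary, we can assume $t_1\prec t_2$. Then
$$a_2\prec t_1\prec t_2 \quad\text{and}\quad a_1\prec t_2.$$
By the induction hypothesis for $t_2$, there is a vertex in $K(t_1)\cap K(t_2)\cap K(a_2)$. By \eqref{eq:far}, it is at distance $\geq 2$ from $K(a_1)$, and so Lemma~\ref{lem:edge} for the edge $t_1a_1$ gives $K(a_1)\subseteq K(t_1)$. Let $w=f(a_1)$ and $e=f(a_2)$. Then
$$e\preceq f(t_1)\preceq w\preceq f(t_2).$$
Since $e\neq w$ by \eqref{eq:far}, we have $e\notin K(t_2)$. We also have $w\notin K(t_2)$, since otherwise Lemma~\ref{lem:edge} for the edge $t_2a_2$ would give a neighbour of $w$ in $K(a_2)$. Thus $e$ and $w$ precede all of $K(t_2)$.

\smallskip
\noindent\textbf{Claim.} \emph{The vertex $w$ is far from each $e'\in K(a_2)\setminus K(t_2)$.}
\smallskip

Indeed, $e'\not\sim t_1$ by Remark~\ref{rem:square}(a) applied to $t_1,a_2$. Together with \eqref{eq:far}, this shows that the path $wt_1t_2a_2e'$ is induced. If $w,e'$ were not far, then Lemma~\ref{lem:arch} would give a neighbour of $w$ in $K(a_2)$, contrary to \eqref{eq:far}. We will now contradict the Claim.

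\smallskip
\noindent\underline{Case 1}: $w$ has a neighbour $y\in K(t_2)$. By \eqref{eq:far}, we have $y\notin K(a_2)$. By Lemma~\ref{lem:edge}, $y$ and $e$ have a common neighbour $y'\in K(t_2a_2)$. In the path $wyy'e$, both endpoints precede both inner vertices. Suppose $y\prec y'$, the other case being symmetric. The induction hypothesis for $y'$ gives a vertex $s\in K(y)\cap K(e)$. The induction hypothesis for $y$, applied to $w,s\in L(y)$, gives $s'\in K(w)$ with $s'\simeq s$. Thus $w$ and $e$ are not far.

\smallskip
\noindent\underline{Case 2}: $w$ has no neighbour in $K(t_2)$. Then $K(t_2)\subseteq K(t_1)$ by Lemma~\ref{lem:edge}. Let $z$ be the least vertex of $K(t_2a_2)$. We have $w,z\in K(t_1)$ and $w\not\simeq z$, so $w,z$ have a common neighbour $q\in K(t_1)$. If we had $z\prec q$, then $w,z\in L(q)$, and the induction hypothesis for $q$ would contradict Remark~\ref{rem:disjoint}(a). Hence $q\prec z$. Let $e'=e$ if $e\sim z$, and otherwise let $e'\in K(a_2)$ be a common neighbour of $e,z$. For the same reason as for $q$, we have $e'\prec z$, and so $e'\notin K(t_2)$ by the choice of $z$. The induction hypothesis for $z$ gives $s\in K(z)\cap K(q)\cap K(e')$. By Lemma~\ref{lem:far}(ii) applied to $w,z\in K(t_1)$, the vertex $s$ is a neighbour of the vertices of $K(wq)$. Thus $w$ and $e'$ are not far.
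\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filtration}]
Fix $n\geq 1$. For a set $W$ of vertices of $S_n$, call $u\in W$ \emph{removable} in $W$ if for any neighbours $a,b\in K(u)\cup W$ of $u$ there is $y\in K(u)$ with $y\simeq\{a,b\}$. By Lemmas~\ref{lem:greatest} and~\ref{lem:order}, each nonempty $W$ has a removable vertex. Let $W_0$ be the vertex set of $S_n$, and let $W_{j+1}$ be the set of the vertices of $W_j$ that are not removable in $W_j$. It suffices to prove that some $W_j$ is empty, since then we can interpolate between $B_{n-1}$ and $B_n$ by the spans of $B_{n-1}\cup W_j$. This is immediate if $X$ is locally finite. In general, we use a compactness argument.

Suppose that all $W_j$ are nonempty. Consider the ultrapower of the graph $X^1$ with respect to a nonprincipal ultrafilter on $\mathbb N$, and let $X^*$ be the flag complex on the connected component of $x$. By \L o\'s's theorem, $X^*$ is $7$-located and locally $5$-large, it satisfies Proposition~\ref{prop:GP}, and its balls centred at $x$ have the same dimensions as those of $X$. It is also simply connected. Indeed, an edge-loop in a ball centred at $x$ can be homotoped into the next smaller ball, by first pushing its edges off the boundary sphere using Proposition~\ref{prop:GP}(i), and then its vertices using Proposition~\ref{prop:GP}(ii). Thus Lemmas~\ref{lem:greatest} and~\ref{lem:order} hold for $X^*$.

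Let $W^*$ be the set of the vertices of $X^*$ represented by sequences $(w_k)$ such that, for each $j$, we have $w_k\in W_j$ for almost all $k$. It is nonempty, since we can choose $w_k\in W_k$. Given $w=(w_k)\in W^*$, let $j(k)$ be the greatest $j\leq k$ with $w_k\in W_j$. Then $j(k)$ tends to infinity along the ultrafilter. For almost all $k$, there are $a_k,b_k\in K(w_k)\cup W_{j(k)-1}$ witnessing that $w_k$ is not removable in $W_{j(k)-1}$. Then $(a_k),(b_k)\in K(w)\cup W^*$ witness that $w$ is not removable in $W^*$. Hence $W^*$ has no removable vertex, which is a contradiction.
\end{proof}

A finite graph is \emph{dismantlable} if it can be reduced to a vertex by successively deleting a vertex $v$ for which there is $w\neq v$ with $w\simeq a$ for all the remaining $a\simeq v$. The following shows that in Proposition~\ref{prop:filtration}(2) we cannot require a single $y$ to serve for all $a,b$.

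\begin{example}
\label{ex:stiff}
Let $X$ be the regular triangulation of $\Hp^4$ in which the link of each triangle is a $5$-cycle \cite[Ex~2.3]{GP}. For each tetrahedron $T$ of $S_1$, let $u_T\neq x$ be the other vertex spanning a $4$-simplex with $T$. Let $Y$ be spanned by $B_1$ and all the $u_T$. Suppose that $v\in Y$ and $w\in X$ satisfy $w\simeq a$ for all $a\simeq v$ in $Y$. Then $w$ lies in each $4$-simplex of $Y$ containing $v$. For $v\in B_1$, this forces $w=v$. For $v=u_T$ and $t\in T$, let $T'$ be the other tetrahedron of $S_1$ containing $T\setminus\{t\}$. The link of $T\setminus\{t\}$ shows that $u_{T'}\sim u_T$ and $u_{T'}\not\simeq t$, so again $w=v$. Hence no induced subgraph of $X^1$ containing $Y^1$ is dismantlable.
\end{example}

\section{Fixed points}
Let a group $H$ act on $X$ by simplicial automorphisms.

\subsection{Existence}
\begin{prop}
\label{prop:existence}
If all the balls of $X$ are finite-dimensional and $H$ has a bounded orbit, then $X$ has an $H$-invariant simplex.
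\end{prop}

In the proof, we need three lemmas. Let $G_i$ be as in Proposition~\ref{prop:filtration}.

\begin{lemma}
\label{lem:step}
\begin{enumerate}[(i)]
\item Each $G_i^1$ is isometrically embedded in $X^1$.
\item For $i\geq 1$ and each maximal simplex $\sigma$ of $G_i$, there is a maximal simplex $\sigma^-$ of $G_{i-1}$ that intersects every maximal simplex of $G_i$ intersecting $\sigma$.
\item If maximal simplices $\sigma,\tau$ of $G_i$ intersect, then so do $\sigma^-,\tau^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a path in $G_i$ with endpoints in $G_{i-1}$, we can replace its vertices $u\notin G_{i-1}$, one at a time, by vertices of $K(u)$, without increasing its length. This implies (i).

For (ii), let $\mu$ be a simplex of $G_i$ with a vertex $u\notin G_{i-1}$. Lemma~\ref{lem:two} applies to $K=K(u)$ and the link $L$ of $u$ in $G_i$, by Propositions~\ref{prop:filtration}(2) and~\ref{prop:GP}(iii). In particular, there are vertices $y\in K(u)$ with $y\simeq\mu\setminus\{u\}$. Let $\nu$ be a maximal simplex among those spanned by such vertices, and let $\mu'=(\mu\setminus\{u\})\cup\nu$. Suppose that $\tau$ is a maximal simplex of $G_i$ containing $u$. By Lemma~\ref{lem:two}, there is $y\in K(u)$ with $y\simeq\mu'\cup(\tau\setminus\{u\})$. By the maximality of $\tau$ and $\nu$, we have $y\in\tau\cap\nu$. Thus $\mu'$ intersects every maximal simplex of $G_i$ intersecting $\mu$, and it has fewer vertices outside $G_{i-1}$ than $\mu$. Iterating this operation starting from $\sigma$, we reach a simplex of $G_{i-1}$, which we extend to a maximal one.

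For (iii), extend $\sigma^-$ to a maximal simplex $\widetilde\sigma$ of $G_i$. By (ii), $\widetilde\sigma$ intersects $\tau$, and hence it intersects $\tau^-$. Since $\sigma^-$ is maximal in $G_{i-1}$, we have $\widetilde\sigma\cap G_{i-1}=\sigma^-$.
\end{proof}

The next lemma adapts the usual method of deleting all the strictly dominated vertices of a graph at once, see e.g.\ \cite{Po}.

\begin{lemma}
\label{lem:family}
Let $\cY$ be a nonempty $H$-invariant family of simplices of bounded dimension. Suppose that $\varphi_0,\ldots,\varphi_N\colon\cY\to\cY$ are maps such that $\varphi_0$ is the identity, $\varphi_N$ is constant, and $\varphi_j(\sigma)$ intersects $\varphi_{j'}(\tau)$ whenever $\sigma$ intersects $\tau$ and $|j-j'|\leq 1$. Then $\cY$ has a nonempty $H$-invariant subfamily of pairwise intersecting simplices.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Write $\sigma\leq\tau$ if each member of $\cY$ intersecting $\sigma$ intersects $\tau$. This preorder has no infinite strictly increasing sequence $\sigma_1,\sigma_2,\ldots$. Indeed, by the sunflower lemma we could assume that all the intersections $\sigma_i\cap\sigma_j$, for $i\neq j$, equal the same set $\kappa$. Some $\tau\in\cY$ is disjoint from $\sigma_1$ and intersects $\sigma_2$, and hence all the subsequent $\sigma_j$. Since $\tau$ is finite, it intersects $\kappa\subseteq\sigma_1$, which is a contradiction.

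Thus the $H$-invariant family $\cY'$ of the maximal elements of $\cY$ admits a map $r\colon\cY\to\cY'$ with $\sigma\leq r(\sigma)$ for all $\sigma$. The maps $\psi_j=r\circ\varphi_j\colon\cY'\to\cY'$ have the same intersection property as the $\varphi_j$. For $\sigma\in\cY'$ we have $\sigma\leq\varphi_1(\sigma)\leq\psi_1(\sigma)$, and so, by maximality, $\sigma$ and $\psi_1(\sigma)$ intersect the same members of $\cY$. If $N=1$, then $\psi_1$ is constant, and consequently the members of $\cY'$ pairwise intersect. If $N\geq 2$, then we apply the induction hypothesis to $\cY'$ and the maps $\mathrm{id},\psi_2,\ldots,\psi_N$.
\end{proof}

A connected flag complex is \emph{weakly systolic} if, for each choice of the basepoint, all the downward links are nonempty simplices. By \cite[Thm~C]{CO}, a finite group acting on a locally finite weakly systolic complex has an invariant simplex.

\begin{lemma}
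\label{lem:intersecting}
Suppose that $\cF$ is a nonempty $H$-invariant family of pairwise intersecting simplices lying in a finite-dimensional induced subcomplex of $X$. Then $X$ has an $H$-invariant simplex.
\end{lemma}

\begin{proof}
Let $\cT$ be the family of the simplices that intersect all the members of $\cF$ and are minimal with this property. It is nonempty and $H$-invariant. By minimality, each vertex of each $T\in\cT$ lies in a member of $\cF$, and so the cardinalities of the members of $\cT$ are bounded. Furthermore, $\cT$ is finite. Indeed, for each set $A$ missing some member of $\cF$, fix such a member $F_A$. Each $T\in\cT$ is obtained from the empty set by repeatedly adding to the current set $A$ a vertex of $T\cap F_A$. There are boundedly many steps, each with finitely many choices.

Let $U$ be the finite $H$-invariant subcomplex spanned by the union of $\cT$. We verify the hypotheses of Lemma~\ref{lem:two} for $K=L=U$. Given $a,b\in U$, choose $F\in\cF$ containing $a$ and $T\in\cT$ containing $b$. Then each $y\in F\cap T$ satisfies $y\simeq\{a,b\}$. Given an induced cycle $c_1\cdots c_5$ in $U$, choose $F\in\cF$ containing $c_1$. As before, there are $p,q\in F\cap U$ with $p\simeq c_3$ and $q\simeq c_4$. Since $p\simeq q$, by $5$-largeness we have $p\simeq c_4$ or $q\simeq c_3$. By Remark~\ref{rem:square}(b), $p$ or $q$ is the centre of a wheel with boundary $c_1\cdots c_5$.

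Thus $U$ has diameter $\leq 2$, and by Lemma~\ref{lem:two} its downward links, for any basepoint, are nonempty. They are simplices by Remark~\ref{rem:square}(a). Hence $U$ is weakly systolic. Since $H$ acts on $U$ through a finite quotient, it has an invariant simplex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
The orbit $O=Hx$ has finite diameter $D$. Let $R=2D+1$, and let $\cY$ be the $H$-invariant family of all the simplices $\sigma$ of $X$ with $d(\sigma,c)\leq R$ for each $c\in O$. It contains $\{x\}$, and its members lie in $B_{R+1}$, which equals some $G_N$.

We claim that if $\sigma\in\cY$ is a maximal simplex of $G_i$, where $i\geq 1$, then $\sigma^-\in\cY$. This is clear if $G_i\subseteq B_D$. Otherwise, we have $O\subseteq B_D\subseteq G_i$. Given $c\in O$, choose $v\in\sigma$ with $d(v,c)\leq R$. By Lemma~\ref{lem:step}(i), there is $v'\simeq v$ in $G_i$ with $d(v',c)\leq R-1$. A maximal simplex of $G_i$ containing $v,v'$ intersects $\sigma^-$, and so $d(\sigma^-,c)\leq R$. This justifies the claim.

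For $\sigma\in\cY$, let $\varphi_0(\sigma)=\sigma$, let $\varphi_1(\sigma)$ be a maximal simplex of $G_N$ containing $\sigma$, and let $\varphi_{j+1}(\sigma)=\varphi_j(\sigma)^-$ for $1\leq j\leq N$. Then $\varphi_{N+1}(\sigma)=\{x\}$. By the claim and Lemma~\ref{lem:step}(ii,iii), these maps satisfy the hypotheses of Lemma~\ref{lem:family}. We apply Lemma~\ref{lem:intersecting} to the resulting subfamily.
\end{proof}

\subsection{Contractibility}
For an $H$-invariant subcomplex $Y$ of $X$, the fixed point set $Y^H$ is a simplicial complex. Its vertices are the barycentres of the orbits spanning simplices of $Y$, and its simplices are the sets $\tau^H$, for the $H$-invariant simplices $\tau$ of $Y$. We follow the concluding argument of \cite{GP}.

\begin{prop}
\label{prop:contractible}
Suppose that $H$ is finite, or that all the balls of $X$ are finite-dimensional. If $X^H$ is nonempty, then it is contractible.
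\end{prop}

\begin{proof}
Let $\sigma$ be an $H$-invariant simplex. We attach to $X$ the cone over $\sigma$, with a new vertex $x$ fixed by $H$. This creates no new wheels, so it preserves our hypotheses, and it does not change the homotopy type of $X^H$. Thus we can assume that $H$ fixes the basepoint $x$.

Let $\tau$ be an $H$-invariant simplex of $S_n$, where $n\geq 1$. We first show that $K(\tau)^H$ is contractible. The orbits in $K(\tau)$ are finite, since either $H$ is finite or Lemma~\ref{lem:cone}(ii) applies. Let $A$ be a nonempty finite $H$-invariant set of vertices of $K(\tau)$. By Lemma~\ref{lem:cone}(i), there is $y\in K(\tau)$ with $y\simeq A$, where we choose $y\in A$ if $A$ is a simplex. Then $Hy$ is a simplex, either as a face of $A$ or by Remark~\ref{rem:square}(a), and each of its vertices $y'$ satisfies $y'\simeq A$. Hence $K(\tau)^H$ is nonempty, and each of its finite subcomplexes lies in a cone, as desired.

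Now let $A$ be a finite induced subcomplex of $S_n^H$. The span of $A\cup B_{n-1}^H$ in $X^H$ is built from $B_{n-1}^H$ by attaching, for each simplex $\tau^H$ of $A$, in the order of nondecreasing dimension, the join $\tau^H*K(\tau)^H$ along $\partial(\tau^H)*K(\tau)^H$. Both joins are contractible, so no attachment changes the homotopy type. By the Whitehead theorem and induction on $n$, each $B_n^H$ is contractible, and hence so is $X^H$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Under the hypotheses of (i), $H$ fixes the barycentre of the simplex given by Proposition~\ref{prop:existence}. Both (i) and (ii) now follow from Proposition~\ref{prop:contractible}.
\end{proof}

\end{document}
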